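\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}{Proposition}[section]
\newtheorem{LEM}{Lemma}[section]
\newcommand{\M}{\mathcal{M}}
\begin{document}

\title{Small Chiral Maniplexes and\\ Chiral Maniplexes with One Facet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chiral polytope of rank $n$ must have factorially many flags. We show that a
chiral maniplex can be far smaller, and we find the least number of flags in
every rank $n\geq 4$. For $n\geq 5$ it is $4^{\lceil n/3\rceil}$, unless
$n\equiv 2,3 \pmod 6$, when it is four times as large. We then reduce a group of
triangular matrices modulo $s$ to obtain, in every rank $n\geq 4$, chiral
maniplexes whose only facet is a regular polytope of type $\{2s,\ldots,2s,2t\}$.
This solves a problem of Cunningham, Moch\'an, Montero, Poto\v{c}nik and Toledo.
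\end{abstract}

\section{Introduction and Notation}
\label{intro}

Chiral polytopes have every possible rotational symmetry but no mirror symmetry,
and in high rank they are hard to come by. They exist in every rank $n\geq 3$
\cite{pel10}, but for $n\geq 8$ they have at least $48(n-2)(n-2)!$ flags
\cite{cun}. By comparison, the smallest regular $n$-polytope has
$2\cdot 4^{n-1}$ flags when $n\geq 9$ \cite{con}. One would like to know how much
of this expense is due to chirality itself. Wilson's \textit{maniplexes}
\cite{wil} are the natural setting for the question, since they keep the local
rules of a flag graph and drop the intersection property.

In \cite{cmmpt}, Cunningham, Moch\'an, Montero, Poto\v{c}nik and Toledo ask whether
small chiral maniplexes are as difficult to build as small chiral polytopes, and
show that in rank $4$ they are not. They also develop a theory of rotary
maniplexes with just one facet. Their Problem 4 asks, for each $n$, for a
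one-facet chiral $n$-maniplex with regular facet, preferably with the facets
forming an evident family.

We answer both questions in all ranks. In Section~\ref{small} we determine the
exact size of the smallest chiral $n$-maniplex (Theorem~\ref{main}), using two
lemmas on finite groups from Section~\ref{ladders}. We know of no earlier
determination for $n\geq 5$. In Section~\ref{onefacet} we solve Problem 4, with a
facet which is even a regular \textit{polytope} (Theorem~\ref{facetthm}).

Let us fix some terms. An \textit{$n$-maniplex} $\M$ is a connected, simple,
$n$-valent graph whose edges are properly coloured by $0,\ldots,n-1$, in such a
way that the edges of colours $i$ and $j$ form $4$-cycles whenever $|i-j|\geq 2$.
Its vertices are called \textit{flags}, and $\Phi^i$ denotes the neighbour of the
flag $\Phi$ along colour $i$. The \textit{facets} are the components left when
colour $n-1$ is deleted. Reversing the order of the colours gives the
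\textit{dual}. The colour-preserving automorphisms act freely on the flags. If
they act transitively, $\M$ is \textit{regular}. If they have two orbits, with
adjacent flags always in different orbits, $\M$ is \textit{chiral}.

It is convenient to work with groups. By a \textit{frame} of rank $n$ in a group
$G$ we mean a list $g_0=1,g_1,\ldots,g_{n-1}$ of distinct elements which generate
$G$ and satisfy
\begin{equation}\label{frame}
(g_ig_j^{-1})^2=1 \qquad\mbox{for } |i-j|\geq 2\;.
\end{equation}
Thus $g_2,\ldots,g_{n-1}$ are involutions, any two non-consecutive ones commute,
and each of $g_3,\ldots,g_{n-1}$ inverts $g_1$ by conjugation. Let
$\M(g_0,\ldots,g_{n-1})$ be the graph on $G\times\{+,-\}$ in which an edge of
colour $i$ joins $(x,+)$ to $(xg_i,-)$. The following description is standard, up
to a change of generators (see \cite{sw} and \cite[\S 2.1]{cmmpt}).

\begin{PROP}\label{basic}
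{\rm (a)} For any frame, $\M=\M(g_0,\ldots,g_{n-1})$ is an $n$-maniplex with
$2|G|$ flags. It is regular if some automorphism of $G$ inverts every $g_i$, and
otherwise it is chiral. Every chiral maniplex arises in this way.

{\rm (b)} The facets of $\M$ are copies of $\M(g_0,\ldots,g_{n-2})$, and their
number is the index of $\langle g_1,\ldots,g_{n-2}\rangle$ in $G$.
\end{PROP}

\noindent\textbf{Proof}. The maniplex axioms and part (b) follow directly from
the definitions. The group $G$ acts on the left, with orbits $G\times\{+\}$ and
$G\times\{-\}$. So $\M$ is regular if some automorphism $\varphi$ takes $(1,+)$ to
$(1,-)$, and is otherwise chiral. Such a $\varphi$ normalizes $G$, so it has the
form $(x,\pm)\mapsto(\alpha(x),\mp)$ for an automorphism $\alpha$ of $G$. A map of
this form preserves the edges of colour $i$ exactly when $\alpha(g_i)=g_i^{-1}$.

Given a chiral maniplex and a flag $\Phi$, let $G$ be the automorphism group and
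define $g_i\in G$ by $g_i\Phi^0=\Phi^i$. We then identify $x\Phi$ with $(x,+)$ and
$x\Phi^0$ with $(x,-)$. \hfill$\square$

\medskip
The \textit{diagram} of $\M$ has nodes $0,\ldots,n-1$, with a branch joining $i-1$
to $i$ when the period $p_i$ of $g_{i-1}g_i^{-1}$ exceeds $2$. Since $2p_i$ is the
length of the cycles of colours $i-1$ and $i$, the dual maniplex has the reversed
diagram. We call the components of the diagram \textit{blocks}. A chiral maniplex
has no block $\{i\}$, for otherwise $\Phi\mapsto\Phi^i$ would be an automorphism.
Hence, if
$$\mu:=\sum_{B}\lfloor |B|/2\rfloor\;,$$
summed over the blocks $B$, then in the chiral case we have
\begin{equation}\label{defect}
3\mu-n=\sum_B\bigl(3\lfloor |B|/2\rfloor-|B|\bigr)\;\geq\;0\;.
\end{equation}
A block contributes $0$ to this sum if $|B|=3$, contributes $1$ if $|B|=2$ or $5$,
and contributes more in all other cases.

As usual, $Z(G)$ is the centre of $G$, and $C_G(x)$ is the centralizer of $x$. We
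often use two elementary facts. First, a non-abelian group $G$ has
$|G:Z(G)|\geq 4$. Second, if a finite group $K$ is the product of subgroups $A_t$
which centralize one another, then
\begin{equation}\label{cprod}
Z(A_t)\leq Z(K)\quad\mbox{and}\quad |K|=|Z(K)|\,\prod_t|A_t:Z(A_t)|\;.
\end{equation}

\section{Ladders of Involutions}
\label{ladders}

A \textit{ladder} of length $r$ in a group is a list of pairs
$(h_1,k_1),\ldots,(h_r,k_r)$ in which each $h_j$ is an involution that does not
commute with $k_j$, but does commute with $h_l$ and $k_l$ for all $l>j$. Each pair
costs a factor of $4$ in the order of the group. To get exact results we must also
keep track of one further factor of $2$.

\begin{LEM}\label{ladder}
Let the finite group $G$ contain a ladder of length $r$.

{\rm (a)} Then $|G:Z(G)|\geq 4^r$.

{\rm (b)} Suppose that $r\geq 2$ and $|G|<2\cdot 4^r$. Then the conjugates of $h_1$
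are the three involutions of a normal four-group $F$, and $G$ has no non-trivial
cyclic normal subgroup.
\end{LEM}

\noindent\textbf{Proof}. Put $C_0=G$, $C_j=C_{C_{j-1}}(h_j)$ and $Z_j=Z(C_j)$. Then
$k_j\in C_{j-1}\setminus C_j$ and $h_j\in Z_j\setminus Z_{j-1}$, so that
$$Z_0<Z_1<\cdots<Z_r\leq C_r<\cdots<C_1<C_0\;.$$
The $2r$ strict inclusions give (a).

In (b) we must have $Z(G)=1$ and $Z_r=C_r$. Moreover, each of the $2r$ indices
equals $2$, except that one of them may equal $3$. Let $X$ be the conjugacy class
of $h_1$, so that $|X|=|C_0:C_1|$. If the members of $X$ commute, then their
product is central and hence trivial. This rules out $|X|=2$. Thus $|X|=3$, and
$C_1$ is a $2$-group.

Suppose that the members of $X$ do not commute. Then each of them interchanges the
other two, and $\langle X\rangle\simeq S_3$ acts faithfully on $X$. Therefore
$G=\langle X\rangle\times N$, where $N\leq C_1$ is the kernel of the action on $X$.
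The $2$-group $N$ has trivial centre, so $N=1$ and $|G|=6$, contrary to (a). Hence
$F=X\cup\{1\}$ is a normal four-group.

A non-trivial cyclic normal subgroup would contain a normal subgroup of order $2$
or $3$. The former would be central. The latter would centralize $F$, and so lie in
the $2$-group $C_1$. Neither is possible. \hfill$\square$

\medskip
A block with five nodes supplies a ladder of length only $2$. In the situation that
we shall meet, it is nevertheless as expensive as a ladder of length $3$.

\begin{LEM}\label{five}
Let the finite group $K$ be the product of two subgroups $A$ and $K'$ which
centralize each other. Suppose that $K'$ contains a ladder of length $r\geq 0$, and
that $A$ is generated by involutions $a_1,\ldots,a_5$, where $a_i$ and $a_j$ commute
if and only if $|i-j|\neq 1$. Suppose also that some $w\in K$ with $w^2\neq 1$
generates a normal subgroup of $K$ and is inverted by every $a_i$. Then
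$|K|\geq 2\cdot 4^{r+3}$.
\end{LEM}

\noindent\textbf{Proof}. Write $w=vw'$, with $v\in A$ and $w'\in K'$, and consider
the four-group
$$F=\{1,\;a_1a_3,\;a_3a_5,\;a_1a_5\}\;.$$
It centralizes $a_1$ and $v$, whereas $a_1$ and $v$ do not commute. No involution in
$F$ is central in $A$, since it fails to commute with $a_2$ or with $a_4$.

Suppose first that there are involutions $h_1,h_2\in F$ with
$C_A(h_1)\not\leq C_A(h_2)$. Choose $k_1\in A\setminus C_A(h_1)$ and
$k_2\in C_A(h_1)\setminus C_A(h_2)$. The pairs $(h_1,k_1)$, $(h_2,k_2)$, $(a_1,v)$,
followed by the ladder in $K'$, form a ladder of length $r+3$. Since
$\langle w\rangle$ is normal, Lemma~\ref{ladder}(b) gives the result.

We may therefore assume that the three involutions in $F$ have the same centralizer
$C$ in $A$, of index $d\geq 2$. By (\ref{cprod}) and Lemma~\ref{ladder}(a), it is
enough to show that
\begin{equation}\label{goal}
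|Z(K)|\cdot|A:Z(A)|\geq 128\;.
\end{equation}
The group $C$ is non-abelian and its centre contains $F\times Z(A)$. Thus
$|A:Z(A)|\geq 16d$.

Let $A$ act on the left cosets of $C$. An involution $f\in F$ fixes $aC$ if and only
if $f$ centralizes $aFa^{-1}$, that is, if and only if $aFa^{-1}\leq C$. This
condition does not depend on $f$. So every orbit of $F$ has size $1$ or $4$, and $F$
fixes the coset $C$. If $F$ acts trivially, then $a_1,a_3,a_5$ induce the same
permutation, and so all five generators induce commuting permutations. In that case
$C$ is normal and $d$ is a power of $2$. In particular, $d\neq 3$.

If $d=2$, then $f\mapsto f\,a_2fa_2$ is a homomorphism from $F$ into the abelian
normal subgroup $Z(C)$. It is injective because $a_2\notin C$, and its image is
centralized by $\langle C,a_2\rangle=A$. Hence $|Z(K)|\geq 4$, and (\ref{goal})
holds.

If $d\geq 4$, then (\ref{goal}) can fail only when $Z(K)=1$ and $|A|<128$. Assume
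this. Then $w$ has odd period. The element $u=w^{-2}=v^{-1}a_1va_1$ lies in $C$, and
$D=\langle u,a_1\rangle$ is dihedral with trivial centre. Since
$F\times D\leq C$ and $|C|<32$, we get $C=F\times D$, with $|D|=6$ and $d=4$ or $5$.

When $d=4$, both $C$ and $F=Z(C)$ are normal in $A$, so the group $A/C$ of order $4$
acts faithfully on $F$. This is impossible. When $d=5$, the group $F$ acts
faithfully on the five cosets, while the normal subgroup $\langle u\rangle$ acts
trivially. We obtain a transitive group of degree $5$ and order at most $40$ which
contains a four-group. But the transitive groups of degree $5$ other than $A_5$ and
$S_5$ have cyclic Sylow $2$-subgroups. \hfill$\square$

\section{The smallest chiral maniplexes}
\label{small}

Let $f(n)$ be the least number of flags in a chiral $n$-maniplex.

\begin{THM}\label{main}
We have $f(4)=12$, and for $n\geq 5$,
$$
f(n)=\left\{\begin{array}{ll}
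4^{\lceil n/3\rceil}\;, & \mbox{ if } n\equiv 0,1,4,5 \pmod 6,\\
4^{\lceil n/3\rceil+1}\;, & \mbox{ if } n\equiv 2,3 \pmod 6.
\end{array}\right.
$$
\end{THM}

The first values appear in Table 1. We give the examples first, and then show that
nothing smaller exists.

\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
$n$ & $4$ & $5,6$ & $7$ & $8,\ldots,12$ & $13$ & $14,\ldots,18$\\ \hline
$f(n)$ & $12$ & $16$ & $64$ & $256$ & $1024$ & $4096$
\end{tabular}

\medskip
Table 1. The least number of flags
\end{center}

\subsection{Examples from extraspecial groups}
\label{examples}

In rank $4$ we take the frame $1,xy,x,y$, where $x,y$ are distinct transpositions in
$S_3$. No automorphism can fix $x$ and $y$ yet invert $xy$, so we have a chiral
maniplex with $12$ flags. It belongs to the family of type $\{p,2,r\}$ in
\cite[Prop. 4.2]{cmmpt}. We extend the same device to many blocks.

Let $E_m$ be the central product of $m$ dihedral groups of order $8$. It has order
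$2\cdot 4^m$ and is generated by involutions $x_1,y_1,\ldots,x_m,y_m$. Generators with
different subscripts commute, and each $(x_ty_t)^2$ equals the central involution $z$.

First let $m$ be odd, and put $w=x_1y_1\cdots x_my_m$. Then $w^2=z^m=z$, and each
$x_t$ and $y_t$ conjugates $w$ to $zw=w^{-1}$. Consider the list
\begin{equation}\label{listA}
1,\,w,\,z;\quad x_1,\,y_1,\,zx_1;\quad\ldots\quad;\quad x_m,\,y_m,\,zx_m\;.
\end{equation}
Its terms are distinct. The only pairs $g,g'$ with $(g{g'}^{-1})^2\neq 1$ consist of
the middle term of a triple and one of its two neighbours. So (\ref{listA}) is a
frame, and it remains one if we delete the third terms of any of the triples. An
automorphism inverting all terms would fix each $x_t$ and $y_t$, hence also $w$. But
$w\neq w^{-1}$, so all these frames give chiral maniplexes. Writing $b=m+1$, we have
$$f(n)\leq 4^b\qquad\mbox{whenever $b$ is even and } 2b\leq n\leq 3b\;.$$
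Take $b=\lceil n/3\rceil$ when $n\equiv 0,4,5\pmod 6$, and $b=\lceil n/3\rceil+1$ when
$n\equiv 2,3\pmod 6$ and $n\geq 8$.

It remains to treat $n=3m+1$, with $m\geq 2$ even. In (\ref{listA}) we replace the
last two triples by the four involutions
$$x_{m-1},\quad y_{m-1},\quad x_{m-1}x_m,\quad y_m\;,$$
among which exactly the consecutive pairs fail to commute. We also redefine
$$w=x_1y_1\cdots x_{m-2}y_{m-2}\cdot y_{m-1}x_{m-1}x_m\;.$$
Again $w^2=z^{m-1}=z$, and every term after the first triple inverts $w$. As before,
we have a frame whose maniplex is chiral. It has rank $3m+1$ and
$4^{m+1}=4^{\lceil n/3\rceil}$ flags. This establishes all the upper bounds in
Theorem~\ref{main}.

\subsection{The general lower bound}

Now let $\M$ be any finite chiral $n$-maniplex, $n\geq 4$, with frame
$g_0,\ldots,g_{n-1}$ in the group $G$. By Proposition~\ref{basic}(a), $G$ is not
abelian. Thus $|G|\geq 6$, and $f(4)=12$.

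\begin{PROP}\label{general}
If $n\geq 5$, then $\M$ has at least $4^\mu$ flags.
\end{PROP}

\noindent\textbf{Proof}. By (\ref{defect}) we have $\mu\geq 2$. The non-abelian group
$G$ contains the four-group $\langle g_2,g_4\rangle$, so $|G|\geq 8$. This settles the
case $\mu=2$. Suppose then that $\mu\geq 3$, so that $n\geq 6$, and that
$|G|<2\cdot 4^{\mu-1}$.

Pair off the nodes of each block from the left. This gives $\mu$ disjoint branches,
the first of which is $\{0,1\}$. The other branches $\{i,i+1\}$, in increasing order,
provide a ladder of $\mu-1\geq 2$ pairs $(g_i,g_{i+1})$. The subgroup
$\langle g_1,g_3,\ldots,g_{n-1}\rangle$ has $\langle g_1\rangle$ as a normal subgroup,
so by Lemma~\ref{ladder}(b) it cannot contain this ladder. Hence the first pair is
$(g_2,g_3)$.

By the same lemma, the conjugates of $g_2$ are the three involutions of a normal
four-group $F$. Let a bar denote the permutation induced on these involutions. Then
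$\overline{g}_2=1$, while $\overline{g}_3$ is a transposition which moves $g_2$. The
transitive group $\overline{G}$ is therefore $S_3$. Now $\overline{g}_5$ commutes with
$\overline{g}_3$ and fixes $g_2$, so $\overline{g}_5=1$. Since $g_5$ inverts $g_1$, we
get $\overline{g}_1=\overline{g}_1^{\,-1}$. Thus $\overline{g}_1$ commutes with every
$\overline{g}_j$, and so is trivial.

It follows that $g_2$ commutes with $g_1$. But then $\langle g_1\rangle$ is normal in
$G$, contrary to Lemma~\ref{ladder}(b). \hfill$\square$

\medskip
Since $\mu\geq\lceil n/3\rceil$, this proves Theorem~\ref{main} for
$n\not\equiv 2,3\pmod 6$.

\subsection{The ranks $n\equiv 2,3\pmod 6$}

In these ranks there is a parity obstruction.

\begin{PROP}\label{parity}
Let $n=3b-1$ or $3b$, where $b\geq 3$ is odd. Then $\M$ has at least $4^{b+1}$ flags.
\end{PROP}

\noindent\textbf{Proof}. Suppose that $|G|<2\cdot 4^b$. Then $\mu=b$, by
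Proposition~\ref{general}. It follows from (\ref{defect}) that all blocks have size $3$,
except possibly for one of size $2$ or $5$. Since $n\geq 8$, there are at least two
blocks. Passing to the dual if necessary, we may assume that the first block is
$\{0,1,2\}$.

Put $A_1=\langle g_1,g_2\rangle$ and $K=\langle g_3,\ldots,g_{n-1}\rangle$. Each
generator of $K$ inverts both $g_1$ and $g_2$, and so all these generators induce the
same involutory automorphism $\alpha$ of $A_1$. In particular, $A_1$ is normal and
$G=A_1K$. If $\alpha$ fixed $A_1\cap K$ pointwise, then
$$ak\mapsto\alpha(a)k\qquad(a\in A_1,\;k\in K)$$
would be a well-defined automorphism of $G$ inverting every $g_i$. Since $\M$ is chiral,
there must be some $w\in A_1\cap K$ with $\alpha(w)\neq w$.

Each element of $K$ acts on $A_1$ either trivially or as $\alpha$. Since $w$ commutes
with itself, it acts trivially, and so $w\in Z(A_1)$. Every element of $A_1\cap K$
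therefore commutes with $w$, and so also acts trivially. Thus $A_1\cap K\leq Z(A_1)$.

The element $c=w^{-1}\alpha(w)\neq 1$ lies in $K$ and is inverted by each generator of
$K$. Also, $K$ contains a ladder of length $b-1\geq 2$. Lemma~\ref{ladder}(b) gives
$|K|\geq 2\cdot 4^{b-1}$, whence
$$|A_1:Z(A_1)|\leq|A_1:A_1\cap K|=|G:K|<4\;.$$
So $A_1$ is abelian and $\alpha$ is inversion. We conclude that every generator of $K$
inverts $w$, and that $c=w^{-2}\neq 1$.

If there is a block of size $5$, then Lemma~\ref{five} applies with $r=b-3$. It gives
$|K|\geq 2\cdot 4^b$, a contradiction.

We may therefore assume that there are $b$ blocks, each of size $2$ or $3$. For
$2\leq t\leq b$, let $A_t$ be generated by the $g_i$ with $i$ in the $t$-th block. These
non-abelian groups centralize one another, and their product is $K$. Write
$w=w_2\cdots w_b$, with $w_t\in A_t$. For each generator $g$ of $A_t$,
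\begin{equation}\label{comm}
w_t^{-1}\,g\,w_t\,g=w^{-1}g\,w\,g=c\;.
\end{equation}
Thus $c$ lies in both $A_2$ and $A_3$, and so is central in $K$. Since $g$ inverts $c$,
we have $c^2=1$. Now $|Z(K)|\geq 2$, and (\ref{cprod}) shows that $|A_t:Z(A_t)|<16$ for
each $t$.

By (\ref{comm}), the centralizer of $w_t$ in $A_t$ is the subgroup $A_t^+$ of words of
even length, and this has index $2$. The centre of $A_t^+$ contains $w_t$, and so properly
contains $Z(A_t)$. Hence $A_t^+$ is abelian, since otherwise
$|A_t:Z(A_t)|\geq 2\cdot 4\cdot 2$.

Let $x,y$, and possibly $x'$, be the generators of $A_t$. Then $A_t^+$ is generated by
$xy$, and possibly $x'y$, each of which is inverted by $y$. So $y$ inverts all of $A_t^+$,
including $w_t$. From (\ref{comm}) we get $w_t^2=c$. Since $b$ is odd, we reach the
contradiction
$$c=w^2=w_2^2\cdots w_b^2=c^{\,b-1}=1\;.$$
\hfill$\square$

\medskip
The proof of Theorem~\ref{main} is now complete.

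\medskip
\noindent\textbf{Remark}. Suppose that $zx_m$ is among the terms deleted from
(\ref{listA}). The last term $y_m$ then lies in the group generated by the earlier ones,
and conjugation by $x_m$ inverts all of these. So the maniplex has one facet, and this
facet is regular. For $n\geq 5$ and $n\equiv 2,3,4,5\pmod 6$, the minimum $f(n)$ is thus
attained by a one-facet maniplex with regular facet.

\section{Chiral maniplexes with one regular facet}
\label{onefacet}

We next look for one-facet examples in every rank whose facet is a polytope. We must take
$n\geq 4$: in rank $3$ a single facet forces $G=\langle g_1\rangle$, so that the maniplex is
regular.

Recall that a group generated by involutions $\rho_0,\ldots,\rho_m$ is a \textit{string
C-group} if non-consecutive generators commute and
$$\langle\rho_i\,|\,i\in I\rangle\cap\langle\rho_i\,|\,i\in J\rangle
=\langle\rho_i\,|\,i\in I\cap J\rangle$$
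for all index sets $I,J$. Its Cayley graph is then the flag graph of a regular polytope of
rank $m+1$ \cite[\S 2E]{arp}. By \cite[2E16]{arp} and induction on the rank, it is enough to
check that
\begin{equation}\label{inter}
\langle\rho_a,\ldots,\rho_{b-1}\rangle\cap\langle\rho_{a+1},\ldots,\rho_b\rangle
=\langle\rho_{a+1},\ldots,\rho_{b-1}\rangle\qquad(0\leq a<b\leq m)\;.
\end{equation}

The following lemma reduces our task to finding one special element. (For the general theory
of one-facet rotary maniplexes, see \cite[\S 6]{cmmpt}.)

\begin{LEM}\label{tau}
Let $\Gamma=\langle\rho_0,\ldots,\rho_m\rangle$ be the group of a regular polytope
$\mathcal{P}$, and suppose that the subgroup $\Gamma^+$ of words of even length has index $2$.
Let $\tau\in\Gamma\setminus\Gamma^+$ satisfy $\tau^2\neq 1$ and $\rho_i\tau\rho_i=\tau^{-1}$ for
$0\leq i\leq m-1$. Then there is a chiral $(m+2)$-maniplex whose only facet is the flag graph
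of $\mathcal{P}$.
\end{LEM}

\noindent\textbf{Proof}. Put $g_i=\rho_0\rho_i$ for $0\leq i\leq m$, and $g_{m+1}=\rho_0\tau$.
These elements are distinct, since $\tau$ is not an involution. They satisfy (\ref{frame}),
since $(\rho_i\tau^{-1})^2=1$ for $i\leq m-1$. Already $g_1,\ldots,g_m$ generate $\Gamma^+$, so we
have a frame in $\Gamma^+$ whose maniplex has one facet. The map $(x,+)\mapsto x\rho_0$,
$(x,-)\mapsto x$ identifies this facet with the Cayley graph of $\Gamma$.

The only automorphism of $\Gamma^+$ which inverts $g_1,\ldots,g_m$ is conjugation by $\rho_0$. It
sends $g_{m+1}$ to $\rho_0\tau^{-1}$, whereas $g_{m+1}^{-1}=\rho_0\tau$. So the maniplex is chiral.
\hfill$\square$

\medskip
We thus need an element of period greater than $2$ which is inverted by a whole string of
generators. We find it by reducing integral matrices and testing (\ref{inter}) on coordinate
subspaces, a technique used for reflection groups by Monson and Schulte \cite{ms}.

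Fix $m\geq 2$ and $s\geq 3$. We use matrices over $\mathbb{Z}_s$, with rows and columns indexed by
$0,\ldots,m$, and write $e_{j,k}$ for the matrix units. Let $d_i$ be the diagonal matrix with $-1$
in positions $0,\ldots,i$ and $1$ elsewhere. Put
\begin{equation}\label{gens}
r_i=d_i\,(1+e_{i,i+1})\quad(0\leq i\leq m-1)\;,\qquad H=\langle r_0,\ldots,r_{m-1}\rangle\;.
\end{equation}

\begin{LEM}\label{triang}
The group $H$ is a string C-group of type $\{2s,\ldots,2s\}$ and order $2^m s^{m(m-1)/2}$. Its
subgroup $\langle r_0,\ldots,r_{m-2}\rangle$ has index $2s^{m-1}$. The matrix $\zeta=1+e_{0,m}$
belongs to $H$, has period $s$, and is inverted by every $r_i$.
\end{LEM}

\noindent\textbf{Proof}. For $j<k$, conjugation by $d_i$ changes the sign of $e_{j,k}$ if
$j\leq i<k$, and fixes it otherwise. Hence the $r_i$ are involutions, and non-consecutive ones
commute. Direct multiplication gives
\begin{eqnarray}
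(r_{i-1}r_i)^2&=&1+e_{i-1,i+1}\;,\label{sq}\\
r_k(1+e_{j,k})r_k&=&1+e_{j,k}+e_{j,k+1}\qquad(j<k<m)\;.\label{push}
\end{eqnarray}
Because its diagonal is non-trivial, $r_{i-1}r_i$ has even period. By (\ref{sq}) this period is $2s$.

For an interval $I=\{a,\ldots,b\}$, let $U_I$ be the group of matrices $1+\sum c_{j,k}e_{j,k}$, where
the sum is over $a\leq j$, $j+2\leq k\leq b+1$. By (\ref{sq}) and (\ref{push}), the group
$H_I=\langle r_i\,|\,i\in I\rangle$ contains all the elementary matrices which generate $U_I$. The
generators of $H_I$ normalize $U_I$ and commute modulo $U_I$. Thus $H_I$ consists of the products
$$r_a^{\,\epsilon_a}\cdots r_b^{\,\epsilon_b}\,u\qquad(\epsilon_i\in\{0,1\},\;u\in U_I)\;.$$
Since $s\geq 3$, the $d_i$ are independent involutions. So the diagonal of such a product determines
the exponents, and then $u$ is determined as well. This gives the order and the index. For
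$I=\{a,\ldots,b-1\}$ and $J=\{a+1,\ldots,b\}$ we clearly have $U_I\cap U_J=U_{I\cap J}$, with
$U_\emptyset=1$, and (\ref{inter}) follows.

Finally, $\zeta\in H$ because $m\geq 2$. It commutes with every upper unitriangular matrix and is
inverted by every $d_i$. \hfill$\square$

\medskip
The element $\zeta$ has even length, so we still need an element of odd length which commutes with
$H$. For this we adjoin a point reflection, as in Pellicer's extensions with prescribed last
Schl\"afli entry \cite{pel09}. A coprimality condition then puts the reflection in the origin into
the group.

\begin{THM}\label{facetthm}
Let $n\geq 4$ and $s\geq 3$, and let $t\geq 1$ be prime to $2s$. Then there is a finite chiral
$n$-maniplex with exactly one facet, and this facet is the flag graph of a regular $(n-1)$-polytope
of type $\{2s,\ldots,2s,2t\}$.
\end{THM}

\noindent\textbf{Proof}. Take $m=n-2$ in (\ref{gens}). Let $\Omega$ be the set of left cosets of
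$\langle r_0,\ldots,r_{m-2}\rangle$ in $H$, so that $|\Omega|=2s^{m-1}\geq 6$ is prime to $t$. Let $V$
be the $\mathbb{Z}_t$-module with generators $v_\omega$, $\omega\in\Omega$, and the single relation
$\sum v_\omega=0$. The group $H$ permutes the $v_\omega$. Write $v$ for the generator belonging to the
trivial coset. Form
$$\Gamma=V\rtimes(H\times\langle\varepsilon\rangle)\;,$$
where $\varepsilon$ is an involution acting on $V$ as $-1$, and put
$$\rho_i=r_i\quad(0\leq i\leq m-1)\;,\qquad\rho_m=v\,\varepsilon\;.$$
Then $\rho_m$ is an involution which commutes with $\rho_0,\ldots,\rho_{m-2}$.

The subgroup generated by the $\rho_i$ contains every $v_\omega\varepsilon$, hence every $v-v_\omega$,
and hence
$$\sum_{\omega\in\Omega}(v-v_\omega)=|\Omega|\,v\;.$$
Since $|\Omega|$ is a unit modulo $t$, this subgroup contains $v$ and $\varepsilon$, and so equals
$\Gamma$.

For $b<m$, condition (\ref{inter}) comes from Lemma~\ref{triang}. For $b=m$, it follows by applying
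the projection $\Gamma\rightarrow H$, which fixes $H$ pointwise and kills $\rho_m$. Thus $\Gamma$ is a
string C-group. The product $\rho_{m-1}\rho_m$ has even period, and its square $r_{m-1}(v)-v$ has order
$t$ in $V$. So the type is $\{2s,\ldots,2s,2t\}$.

There is a homomorphism $\Gamma\rightarrow\{\pm 1\}$ which is trivial on $V$, sends $\varepsilon$ to
$-1$, and sends each matrix in $H$ to its $(0,0)$-entry. It takes every $\rho_i$ to $-1$, so its kernel
is $\Gamma^+$. Now let $\tau=\varepsilon\zeta$. Then $\tau\notin\Gamma^+$ and $\tau^2=\zeta^2\neq 1$, and
each of $\rho_0,\ldots,\rho_{m-1}$ inverts $\tau$. Lemma~\ref{tau} completes the proof. \hfill$\square$

\medskip
For example, $t=1$ gives a ditope as facet, and the maniplex has $2^{n-1}s^{(n-2)(n-3)/2}$ flags. When
$t>1$, no entry in the Schl\"afli symbol of the facet equals $2$.

A maniplex with one facet is never \textit{faithful}; that is, its flags are not determined by the faces
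containing them \cite[Prop. 2.1]{cmmpt}. Faithful maniplexes lie between general maniplexes and polytopes.
Our methods do not decide whether the smallest faithful chiral $n$-maniplexes grow exponentially, as in
Theorem~\ref{main}, or at least factorially, as chiral polytopes do.

\end{document}
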